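# Thin elastic plates supported over small areas. Optimal error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an anisotropic elastic plate of thickness $h\ll1$, clamped at its edge and on an area of diameter $O(h)$ of one base. Buttazzo, Cardone and Nazarov constructed an asymptotic solution and a two-dimensional model for this plate, both with the error bound $h^{1/2}|\ln h|$. We lower the bound to $h^{1/2}$ for the strains and to $h$ for the displacements given by the model. Both orders are attained for every material with a Poisson effect, and no other self-adjoint extension gives a better order. The model also yields the low eigenvalues with relative error $O(h)$. A version of it holds uniformly over all small supports, whatever their shape and their size relative to $h$.

## 1. Introduction

### 1.1. Motivation

Let the plate $\omega\times(-h/2,h/2)$ be clamped along its lateral side and on the area $h\theta\times\{-h/2\}$. Buttazzo, Cardone and Nazarov [1, 2] described the three-dimensional boundary layer at this support. They also proposed a two-dimensional model, a self-adjoint extension of the Kirchhoff operator in which the support is represented by a $4\times4$ capacity matrix. Their error bounds are Proposition 5 and Theorems 7 and 9 of [2], and we know of no later improvement. The table compares them with our Theorem 9.

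| Error | Bound in [2] | Bound here |
|---|---|---|
| Strains of the asymptotic solution, whole plate | $h^{1/2}\lvert\ln h\rvert$ | $h^{1/2}$ |
| The same away from the edge, support included | $h^{1/2}\lvert\ln h\rvert$ | $h\lvert\ln h\rvert$ |
| Displacements given by the model | $h^{1/2}\lvert\ln h\rvert$ | $h$ |

By Theorem 11, the second order is always attained. The first and third are attained unless the material has no Poisson effect, and in that case the exact order in the first line is $h|\ln h|$. Corollary 12 gives the low-frequency eigenvalue asymptotics, which [2] left for future work. Theorem 13 treats arbitrary small supports.

For a plate without a support, the edge effect and the resulting orders are known from Zorin and Nazarov [10] and Dauge and Gruais [4]. Interior estimates were obtained by Monneau [8], and operator-norm estimates for infinite periodic plates by Cherednichenko and Velčić [3]. With a support, several terms of size $h|\ln h|$ appear. The main task is to show that they do not affect the displacements at that order.

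We replace the support by its reaction, acting on the unsupported plate. The ansatz, the elastic logarithmic potential and the model come from [1, 2]. We also use a decomposition of displacements of Griso's type [5], the Aubin–Nitsche duality argument, and the Prager–Synge identity, which Morgenstern [9] applied to plates.

### 1.2. Formulation of the problem

Let $\omega\ni0$ be a bounded smooth planar domain, $I=(-1/2,1/2)$ and $B_r=\{y:|y|<r\}$. The elasticity tensor $A$ is constant, symmetric and positive definite. We use the variables $(y,\zeta)=(y,z/h)$ and write the physical displacement as $(h^{-1/2}u',h^{-3/2}u_3)$, where $u'=(u_1,u_2)$. The symbol $\nabla$ is the gradient in $y$. For $\alpha,\beta=1,2$ the rescaled strains are
$$
\varepsilon_h(v)_{\alpha\beta}=\frac{\partial_\alpha v_\beta+\partial_\beta v_\alpha}2,\qquad
\varepsilon_h(v)_{\alpha3}=\frac{\partial_\zeta v_\alpha+\partial_\alpha v_3}{2h},\qquad
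\varepsilon_h(v)_{33}=\frac{\partial_\zeta v_3}{h^2}.
$$
Let $\|\cdot\|_D$ be the norm of $L^2(D)$ or $L^2(D\times I)$, and put
$$
\mathcal E_h(u,v)=\int A\varepsilon_h(u):\varepsilon_h(v),\qquad \|v\|_h^2=\mathcal E_h(v,v),\qquad [v]_D^2=\|v\|_D^2+\|\nabla v_3\|_D^2 .
$$
The space $V(D)$ consists of the fields in $H^1(D\times I)^3$ that vanish on $\partial D\times I$. We extend them by zero and write $V=V(\omega)$. The dilations
$$
S_tv(y,\zeta)=\big(v'(y/t,\zeta),\ t\,v_3(y/t,\zeta)\big)
$$
satisfy $\mathcal E_{th}(S_tu,S_tv)=\mathcal E_h(u,v)$.

Let $\theta\subset B_R$, $R\ge1$, be any measurable set of positive area. Let $Z\subset H^1(B_R\times I)^3$ be the subspace of fields with zero trace on $\theta\times\{-1/2\}$. For a field on a larger set, $v\in Z$ refers to its restriction. Put $V_h=\{v\in V:S_{1/h}v\in Z\}$.

A *load* of norm $\mathcal N$ is a functional
$$
\ell(v)=\int_{\omega\times I}(F\cdot v+F^\nabla\cdot\nabla v_3),\qquad \mathcal N^2=\|F\|_\omega^2+\|F^\nabla\|_\omega^2 .
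$$
The problem is to find $u\in V_h$ such that
$$
\mathcal E_h(u,v)=\ell(v)\qquad\text{for all }v\in V_h. \tag{1.1}
$$

**Remark 1.** Adding to $\ell$ a functional of norm $\gamma$ on $(V_h,\|\cdot\|_h)$ changes $u$ by at most $\gamma$ in $\|\cdot\|_h$, and by $C\gamma$ in $[\cdot]_\omega$ (Lemma 2). This accounts for the remainder $\widetilde f$ admitted in [2]. It also covers the term $h^{-1}\int f_3^0v_3$ of [2], where $\int_If_3^0\,d\zeta=0$, since for it $\gamma\le Ch\|f_3^0\|_\omega$. The other forces in [2] are loads in our sense.

Constants never depend on $h$, $t$ or, in upper bounds, the load. We write $L=|\ln h|$ and $L_t=1+|\ln t|$. We fix $\rho>0$ with $\overline{B_{2\rho}}\subset\omega$. We also fix radial functions $\chi\in C_c^\infty(B_2)$ and $b\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$, $\chi=1$ near $\overline{B_1}$ and $\int b=1$, and set
$$
\chi_t=\chi(\cdot/t),\qquad b_t=t^{-2}b(\cdot/t),\qquad \delta_t(v)=\int b_tv_3\,dy\,d\zeta .
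$$

### 1.3. Architecture of the paper

In §2 we estimate the response of the unsupported plate to distributed and concentrated forces. In §3 we obtain a decay rate for the boundary layer and prove the theorem on asymptotics. Optimality, eigenvalues and general supports are treated in §4.

## 2. The plate without a support

### 2.1. The limit problem and its singular solutions

Regard a symmetric $2\times2$ matrix $E$ as a $3\times3$ matrix bordered by zeros. There is a unique $\Gamma E\in\mathbb R^3$ such that $\widehat E=E+\operatorname{sym}(\Gamma E\otimes e_3)$ satisfies $(A\widehat E)e_3=0$. Put $A^0E=A\widehat E$. We say that the material has a *Poisson effect* if the linear map $\Gamma$ is nonzero. For an isotropic material this means that the Lamé constant $\lambda$ is nonzero.

For $w=(w',w_3)$ depending on $y$, set $E(w)=\operatorname{sym}\nabla w'-\zeta\nabla^2w_3$ and $\partial^kw=(\nabla^kw',\nabla^{k+1}w_3)$. The Kirchhoff ansatz is
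$$
Kw=(w'-\zeta\nabla w_3,\ w_3),\qquad U_hw=Kw+(hN',h^2N_3), \tag{2.1}
$$
where $N=\zeta\,\Gamma\operatorname{sym}\nabla w'-\frac12(\zeta^2-\frac1{12})\Gamma\nabla^2w_3$. Note that $N$ has zero mean over $I$. Let $\mathcal H=H_0^1(\omega)^2\times H_0^2(\omega)$, and let $\|\cdot\|_+$ be the norm of $\mathcal H^+=H^2(\omega)^2\times H^3(\omega)$. Direct calculation gives
$$
\varepsilon_h(U_hw)=\widehat{E(w)}+O(h|\partial^2w|),\qquad [U_hw-Kw]_\omega\le Ch\|w\|_+,\qquad U_{th}S_t=S_tU_h. \tag{2.2}
$$

The form $\mathcal E(w,\phi)=\int_{\omega\times I}A^0E(w):E(\phi)$ defines the plate operator $\mathcal L=\operatorname{diag}(\mathcal L',\mathcal L_3)$, with blocks of orders two and four. Let $w_\ell\in\mathcal H$ solve $\mathcal E(w_\ell,\phi)=\ell(K\phi)$ for all $\phi\in\mathcal H$. The data lie in $(L^2)^2\times H^{-1}$, so $\|w_\ell\|_+\le C\mathcal N$ by elliptic regularity [7].

For $c=(c_0,\dots,c_4)\in\mathbb R^5$ put
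$$
dc=(c_1,\ c_2,\ c_0+c_3y_2-c_4y_1),\qquad jw=(w_3,w_1,w_2,\partial_2w_3,-\partial_1w_3)(0).
$$
Then $jdc=c$, and $U_hdc=Kdc$ has zero strain. We write $\mathbf e=(1,0,0,0,0)$, and $d^\sharp a=d(0,a)$ for $a\in\mathbb R^4$.

Hölder's inequality and the bound $\|f\|_{L^p}\le Cp^{1/2}\|f\|_{H^1}$ with $p=2L_t$ give
$$
\|f\|_{B_{2t}}\le CtL_t^{1/2}\|f\|_{H^1(\mathbb R^2)},\qquad 0<t\le1. \tag{2.3}
$$
For $h\le t\le\rho$ we have
$$
\|U_h(\chi_t(\phi-dj\phi))\|_h\le C\big(\|\partial\phi\|_{B_{2t}}+t\|\partial^2\phi\|_{B_{2t}}\big)\le CtL_t^{1/2}\|\phi\|_+ . \tag{2.4}
$$
Indeed, a dilation reduces the first inequality to $t=1$, where it follows from the Poincaré and Sobolev inequalities. The second follows from (2.3).

In terms of the positive symbols of $\mathcal L'$ and $\mathcal L_3$, their fundamental solutions are [6]
$$
\Phi'(y)=-\frac1{4\pi^2}\int_{|k|=1}\mathcal L'(k)^{-1}\ln|k\cdot y|\,dk,\qquad
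\Phi_3(y)=\frac1{8\pi^2}\int_{|k|=1}\frac{(k\cdot y)^2\ln|k\cdot y|}{\mathcal L_3(k)}\,dk .
$$
For $m\in\mathbb R^5$ set
$$
\Phi m=\big(\Phi'(m_1,m_2)^\top,\ m_0\Phi_3-m_3\partial_2\Phi_3+m_4\partial_1\Phi_3\big),\qquad \Phi^\sharp a=\Phi(0,a).
$$
Then $\mathcal L\Phi m$ is the distribution $\phi\mapsto m\cdot j\phi$. The integral formulas show that
$$
S_t\Phi^\sharp=\Phi^\sharp-\ln t\ d^\sharp\Psi,\qquad \Phi_3(ty)=t^2\big(\Phi_3(y)+Q(y)\ln t\big), \tag{2.5}
$$
where $\Psi$ is a symmetric negative definite $4\times4$ matrix and $Q$ is a positive definite quadratic form.

Let $Hm$ be the smooth solution of $\mathcal LHm=0$ in $\omega$ for which $Gm=\Phi m+Hm$ satisfies the clamped conditions on $\partial\omega$. Put $\mathcal G=jH$. By the symmetry of the Green matrix, the $5\times5$ matrix $\mathcal G$ is symmetric and
$$
\ell(KGm)=m\cdot jw_\ell . \tag{2.6}
$$
Moreover, $\mathcal G_{00}=\mathcal E(G\mathbf e,G\mathbf e)>0$.

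### 2.2. Inequalities of Korn's and Caccioppoli's type

Let $X_h$ be a smooth function that equals $0$ where $\operatorname{dist}(y,\mathbb R^2\setminus\omega)\le h$ and $1$ where this distance exceeds $2h$, with $|\nabla^kX_h|\le C_kh^{-k}$.

**Lemma 2.** *For $0<h\le1$ there is a linear map $\Pi:V\to C_c^\infty(\omega)^3$ such that*
$$
\|\Pi v\|_{\mathcal H}+h^{-1}[v-K\Pi v]_\omega\le C\|v\|_h . \tag{2.7}
$$
*In particular, $[v]_\omega\le C\|v\|_h$. For $h\le s\le t\le1$,*
$$
|\delta_s(v)|\le C\|v\|_h,\qquad [S_{1/t}(v-\delta_s(v)e_3)]_{B_2}\le CL_t^{1/2}\|v\|_h . \tag{2.8}
$$

**Proof.** For $h$ bounded below, (2.7) with $\Pi=0$ is Korn's inequality. For small $h$ take $\Pi v=X_h\,(b_h*\int_Iv\,d\zeta)$ and dilate by $S_{1/h}$.

On each cylinder $B_5(y_0)\times I$, Korn's inequality gives a rigid motion $q$ with $\|v-q\|_{H^1}\le C\|\varepsilon_1(v)\|_{B_5(y_0)}$. If the dilated cut-off is not identically $1$ on $B_1(y_0)$, then $v$ vanishes over a unit disc inside $B_5(y_0)$, and we may take $q=0$. Convolution with $b$ preserves affine functions, so in both cases $K\Pi q=q$ over $B_1(y_0)$. Hence
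$$
\|v-K\Pi v\|_{H^1(B_1(y_0)\times I)}+\|E(\Pi v)\|_{B_1(y_0)}\le C\|\varepsilon_1(v)\|_{B_5(y_0)} .
$$
Sum the squares over $y_0\in\mathbb Z^2$ and dilate back. Since $\mathcal E$ is coercive on $\mathcal H$, this gives (2.7).

By (2.7) and (2.3), $\|v'\|_{B_{2t}}+\|\nabla v_3\|_{B_{2t}}\le CtL_t^{1/2}\|v\|_h$. Poincaré's inequality gives
$$
\|v_3-\delta_t(v)\|_{B_{2t}}\le Ct\|\nabla v_3\|_{B_{2t}}+Ch^2\|v\|_h,
$$
which proves the second bound in (2.8) for $s=t$. It also gives
$$
|\delta_s(v)-\delta_t(v)|\le C\|\nabla v_3\|_{B_t}\le CtL_t^{1/2}\|v\|_h,\qquad t/2\le s\le t. \tag{2.9}
$$
Summing (2.9) over dyadic scales completes the proof. ∎

Multiplication by a cut-off function $\xi(y)$ creates large shear strains. We use instead
$$
T_\xi v=\xi v-\Big(\nabla\xi\int_0^\zeta v_3,\ 0\Big).
$$
Then $T_\xi K\phi=K(\xi\phi)$ and $\varepsilon_h(T_\xi v)=\xi\varepsilon_h(v)+\kappa_\xi(v)$, where
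$$
\kappa_\xi(v)=\operatorname{sym}\Big(\nabla\xi\otimes\Big(v'-\int_0^\zeta\nabla v_3\Big)\Big)-\nabla^2\xi\int_0^\zeta v_3 \tag{2.10}
$$
does not involve $h$.

**Lemma 3.** *Let $0\le\xi\in C_c^\infty(\mathbb R^2)$ and $D=\operatorname{supp}\nabla\xi$. If an $H^1$ field $r$ satisfies $|\mathcal E_h(r,v)|\le\gamma\|v\|_h$ for $v=T_{\xi^2}r$, then*
$$
\|\xi\varepsilon_h(r)\|_{\mathbb R^2}+\|T_\xi r\|_h\le C_\xi(\gamma+[r]_D).
$$

**Proof.** Put $x=\|\xi\varepsilon_h(r)\|_{\mathbb R^2}$. Since $\xi\ge0$, we have $|\nabla\xi|^2\le C\xi$, and hence $|\nabla(\xi^2)|+|\nabla^2(\xi^2)|\le C\xi$. The hypothesis and (2.10) give $x^2\le C\gamma(x+[r]_D)+Cx[r]_D$. This bounds $x$, and (2.10) then bounds $\|T_\xi r\|_h$. ∎

### 2.3. Distributed loads

**Lemma 4.** *Let $w\in\mathcal H^+$ satisfy $\mathcal E(w,\phi)=\ell(K\phi)$ for all $\phi\in C_c^\infty(\omega)^3$, with no boundary conditions imposed. Then*
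$$
|\mathcal E_h(U_hw,v)-\ell(v)|\le Ch(\|\partial^2w\|_\omega+\mathcal N)\|v\|_h,\qquad v\in V .
$$

**Proof.** Put $r=v-K\Pi v\in V$. By (2.2), up to an admissible error the difference equals
$$
\mathcal E(w,\Pi v)+\int A^0E(w):\nabla r'-\ell(v)=-\int \operatorname{div}(A^0E(w))\cdot r'-\ell(r).
$$
Now apply (2.7). ∎

We shall also use this lemma in other fixed smooth domains. For a functional $\mu$ on $V$, let $\|\mu\|_*$ be its norm dual to $\|\cdot\|_h$. Define $\mathcal R_h\mu\in V$ by $\mathcal E_h(\mathcal R_h\mu,v)=\mu(v)$ for all $v\in V$.

**Proposition 5.** *For every load,*
$$
[\mathcal R_h\ell-Kw_\ell]_\omega+\|T_{\chi_\rho}(\mathcal R_h\ell-U_hw_\ell)\|_h\le Ch\mathcal N .
$$

**Proof.** Write $w=w_\ell$ and $u^0=\mathcal R_h\ell$. The field $U_h^\circ w=Kw+X_h(U_hw-Kw)$ lies in $V$. The norm of $\partial w$ on the boundary strip of width $2h$ is at most $Ch^{1/2}\|w\|_+$, so
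$$
\|\varepsilon_h(U_hw-U_h^\circ w)\|_\omega\le C|\Gamma|h^{1/2}\|w\|_+ . \tag{2.11}
$$
Lemma 4 with $v=u^0-U_h^\circ w$ gives $\|u^0-U_hw\|_h^2\le Ch\mathcal N^2$. On the other hand, expanding the square and using Lemma 4 and (2.2),
$$
\|u^0-U_hw\|_h^2=\ell(u^0)-2\ell(u^0)+\ell(Kw)+O(h\mathcal N^2).
$$
Thus $|\ell(u^0-Kw)|\le Ch\mathcal N^2$. The form $(\ell,\tilde\ell)\mapsto\tilde\ell(\mathcal R_h\ell-Kw_\ell)$ is symmetric, so polarization gives the first bound. The second follows from it by Lemmas 3 and 4. ∎

### 2.4. Concentrated forces

Let $h\le t\le\min(1,\rho/4)$. A *force of size $t$* is a continuous functional $\mu$ on $H^1(B_t\times I)^3$. Its moments $m=m(\mu)\in\mathbb R^5$ and its local norm are defined by
$$
m\cdot c=\mu(Kdc),\qquad |\mu|_t=\sup\{\mu(v):v\in V(B_{2t}),\ \|v\|_h\le1\}.
$$
Clearly $|m|+|\mu|_t\le C\|\mu\|_*$. Applying $\mu$ to $T_{\chi_t}(v-\delta_t(v)e_3)$ and using (2.8) and (2.10), we get
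$$
\|\mu-m_0\delta_t\|_*\le CL_t^{1/2}|\mu|_t . \tag{2.12}
$$
The force $\delta_t$ has $m(\delta_t)=\mathbf e$ and $\|\delta_t\|_*\le C$. A dilation shows that $|\delta_t|_t\le Ct$.

**Proposition 6.** *Every force of size $t$ satisfies*
$$
[\mathcal R_h\mu-KGm]_\omega=\sup_{\mathcal N\le1}|\mu(\mathcal R_h\ell)-m\cdot jw_\ell|\le C\big(h\|\mu\|_*+tL_t^{1/2}|\mu|_t\big), \tag{2.13}
$$
$$
[\mathcal R_h\mu-KGm]_{\omega\setminus B_\rho}\le Ct\|\mu\|_* . \tag{2.14}
$$
*If the superscript $1$ refers to a second smooth bounded domain $\omega^1\supset\overline{B_{2\rho}}$, then*
$$
\big\|T_{\chi_\rho}\big(\mathcal R_h\mu-\mathcal R_h^1\mu-U_h(H-H^1)m\big)\big\|_h\le Ct\|\mu\|_* . \tag{2.15}
$$

**Proof.** The equality in (2.13) follows from (2.6) and the symmetry of $\mathcal R_h$. We have
$$
\mu(\mathcal R_h\ell)-m\cdot jw_\ell=\mu\big(T_{\chi_\rho}(\mathcal R_h\ell-U_hw_\ell)\big)+\mu\big(U_h(\chi_t(w_\ell-djw_\ell))\big).
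$$
Proposition 5 and (2.4) now give (2.13). If the load vanishes over $B_\rho$, the derivatives of $w_\ell$ are $O(\mathcal N)$ in $B_{\rho/2}$. The logarithm in (2.4) then disappears, which gives (2.14).

The norms $\|\mu\|_*$ for the two domains are uniformly equivalent, because $T_{\chi_\rho}$ maps each space $V$ boundedly into the other. By (2.14), the field in parentheses in (2.15) is $O(t\|\mu\|_*)$ in $[\cdot]_{B_{2\rho}\setminus B_\rho}$. By Lemma 4, it satisfies the hypothesis of Lemma 3 with $\gamma=Ch|m|$. This proves (2.15). ∎

Put $\beta=b_t*\Phi_3-\Phi_3$. Since $b$ and $\Phi_3$ are even, $\nabla(b_t*\Phi_3)(0)=0$. Formula (2.5) and Taylor's formula give, for $k\ge1$,
$$
|b_t*\Phi_3|\le Ct^2L_t\ \text{ in }B_t,\qquad |\beta|\le Ct^2L_t,\quad |\nabla^k\beta|\le C_kt^2|y|^{-k}\ \text{ in }\overline\omega\setminus B_t. \tag{2.16}
$$

**Lemma 7.** *The functional $\delta_t$ is a load of norm $O(L_t^{1/2})$, and*
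$$
\|w_{\delta_t}-(b_t*\Phi_3)e_3-H\mathbf e\|_+\le Ct,\qquad jw_{\delta_t}=\mathcal G\mathbf e+O(t),\qquad \delta_t(\mathcal R_h\delta_t)=\mathcal G_{00}+O(t).
$$

**Proof.** The bound on the norm follows from (2.3) and the Riesz theorem in $H^1(\omega)$. The first difference solves the homogeneous plate equations, with boundary data $O(t)$ by (2.16). This proves the first two formulas and shows that $\delta_t(Kw_{\delta_t})=\mathcal G_{00}+O(t)$.

A direct use of Proposition 5 would lose a logarithm in the third formula, so we split $\delta_t$ dyadically. Choose $t_k=2^{n-k}t$, $0\le k\le n$, with $t_0\le\min(1,\rho)$ and $n$ maximal. Write $\delta_t=\sum_k\ell_k$, where $\ell_0=\delta_{t_0}$ and $\ell_k=\delta_{t_k}-\delta_{t_{k-1}}$. By (2.9), the $\ell_k$ are loads of bounded norm and $\|\ell_k\|_*\le C2^{-k/2}$. Since $N$ in (2.1) has zero mean,
$$
\Delta_{ik}:=\ell_k(\mathcal R_h\ell_i-Kw_{\ell_i})=\ell_k\big(T_{\chi_\rho}(\mathcal R_h\ell_i-U_hw_{\ell_i})\big)=O(h2^{-k/2}).
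$$
But $\Delta_{ik}=\Delta_{ki}$, so $|\Delta_{ik}|\le Ch2^{-\max(i,k)/2}$. The sum over $i$ and $k$ is $O(h)$. ∎

## 3. Constructing and justifying the asymptotics

### 3.1. The elastic logarithmic potential

Let $\mathcal M$ be the Hilbert space of *reactions*, that is, of continuous functionals on $H^1(B_R\times I)^3$ that vanish on $Z$. No nonzero field $Kdc$ lies in $Z$, so the moment map $m:\mathcal M\to\mathbb R^5$ is onto. For $\mu\in\mathcal M$ with moments $(m_0,a)$, the functional $\mu^h=\mu\circ S_{1/h}$ is a force of size $Rh$, and
$$
m(\mu^h)=(m_0/h,\ a),\qquad |\mu^h|_{Rh}\le C\|\mu\| . \tag{3.1}
$$

The next proposition constructs the potential $\mathcal P$ and the capacity matrix $C^\sharp$ of [1] for our general $\theta$, together with the decay rate that we need.

**Proposition 8.** *There are a unique linear map $\mathcal P:\mathbb R^4\to H^1_{\rm loc}(\mathbb R^2\times\overline I)^3$ and a unique $4\times4$ matrix $C^\sharp$ with the following properties:*

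1. *$\mathcal Pa\in Z$, and $\mathcal E_1(\mathcal Pa,v)=0$ for all compactly supported $v\in Z$.*
2. *For every annulus $D$ centred at $0$, the left side of (3.2) tends to zero with $h$.*

*The matrix $C^\sharp$ is symmetric, and for small $h$*
$$
\big[S_h\big(\mathcal Pa-K(\Phi^\sharp+d^\sharp C^\sharp)a\big)\big]_D\le C_D\,hL^{3/2}|a| . \tag{3.2}
$$
*There is $\mu_a\in\mathcal M$, linear in $a$, with $m(\mu_a)=(0,a)$ and $\mathcal E_1(\mathcal Pa,v)=\mu_a(v)$ for all compactly supported $v$.*

**Proof.** *The response of the free layer.* Let $\mu\in\mathcal M$, $\|\mu\|\le1$ and $m(\mu)=(0,a)$. Put $h_n=2^{-n}$ for $n\ge n_0$, where $Rh_{n_0}\le1/2$. Let $g_n\in V(B_{5\cdot2^n})$ solve $\mathcal E_1(g_n,\cdot)=\mu$ on that space. Let $H_n$ be the field $H(0,a)$ of the same disc, and put $z_n=g_n-U_1H_n$.

The dilation $S_{h_n}$ carries the problems with indices $n$ and $n+1$ to the discs $B_5$ and $B_{10}$. By (2.5), it carries $H_n$ and $H_{n+1}$ to the fields $H(0,a)$ of these discs, up to one and the same term $d^\sharp c$. Also $\|\mu^{h_n}\|_*\le Cn^{1/2}$ by (2.12). So (2.14), and (2.15) with $\rho=2$, give
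$$
[S_{h_n}(z_n-K\Phi^\sharp a)]_{B_2\setminus B_1}+\|T_{\chi_2}S_{h_n}(z_{n+1}-z_n)\|_{h_n}\le Cn^{1/2}2^{-n}. \tag{3.3}
$$
Put $c_n=\delta_1(z_{n+1}-z_n)$ and $r_n=z_{n+1}-z_n-c_ne_3$. Apply (2.8) to the second field in (3.3), with $s=h_n$ and $t=2^{k-n}$. For $0\le k\le n$ this yields
$$
|c_n|\le Cn^{1/2},\qquad [S_{h_k}r_n]_{B_2}+\|\varepsilon_1(r_n)\|_{B_{2^{k+1}}}\le Cn2^{-n}.
$$
By Korn's inequality, $\mathcal R\mu:=z_{n_0}+\sum_{n\ge n_0}r_n$ converges in $H^1_{\rm loc}$ and depends linearly and continuously on $\mu$. Since $\varepsilon_1(U_1H_n)=O(2^{-n})$, we have $\mathcal E_1(\mathcal R\mu,v)=\mu(v)$ for compactly supported $v$. Finally,
$$
\mathcal R\mu=z_k-\sum_{n_0\le n<k}c_ne_3+\sum_{n\ge k}r_n
$$
and $S_{h_k}e_3=2^{-k}e_3$. Therefore
$$
[S_{h_k}(\mathcal R\mu-K\Phi^\sharp a)]_{B_2\setminus B_1}\le Ck^{3/2}2^{-k}. \tag{3.4}
$$

*The condition on the support.* Let $\mathcal M_0$ be the kernel of $m$ in $\mathcal M$. For $\mu\in\mathcal M_0$ we have $H_n=0$. The number $\mu(g_n)$ is the squared norm of $\mu$ on $V(B_{5\cdot2^n})$, so
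$$
\mu(\mathcal R\mu)=\lim\mu(g_n)\ge\mu(g_{n_0})\ge c\|\mu\|^2 .
$$
By the Lax–Milgram lemma, there is a unique $\mu_a\in\mathcal M$ with moments $(0,a)$ such that $\nu(\mathcal R\mu_a)=0$ for all $\nu\in\mathcal M_0$. Hence there is $c\in\mathbb R^5$, linear in $a$, with $\nu(\mathcal R\mu_a)=-m(\nu)\cdot c$ for all $\nu\in\mathcal M$.

Put $\mathcal Pa=\mathcal R\mu_a+Kdc$ and write $c=(c_0,C^\sharp a)$. All reactions vanish on $\mathcal Pa$, so $\mathcal Pa\in Z$. Estimate (3.2) follows from (3.4) by covering $h^{-1}D$ with a bounded number of dyadic annuli. Furthermore,
$$
\tilde a\cdot C^\sharp a=-\mu_{\tilde a}(\mathcal R\mu_a)=\lim\big((0,\tilde a)\cdot jH_n-\mu_{\tilde a}(g_n)\big),
$$
and both terms on the right are symmetric in $a$ and $\tilde a$.

*Uniqueness.* Let $z$ be the difference of two candidates for $\mathcal Pa$. Then $[S_hz]_{B_2\setminus B_1}$ is bounded as $h\to0$, and Lemma 3 gives $\varepsilon_1(z)\in L^2$. Put $\xi=n^{-1}\sum_{k=n+1}^{2n}\chi_{2^k}$. The terms $\kappa_{\chi_{2^k}}(z)$ are bounded in $L^2$ and have disjoint supports, so $\|\kappa_\xi(z)\|_{\mathbb R^2}\le Cn^{-1/2}$.

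Letting $n\to\infty$ in $\mathcal E_1(z,T_\xi z)=0$ shows that $z$ is a rigid motion. The bound on $S_hz$ excludes rotation about the vertical axis. Thus $z=Kdc\in Z$, and $z=0$. Property 2 then determines $C^\sharp$. ∎

### 3.2. Theorem on asymptotics

Put $M_h=L\Psi+C^\sharp$. The solution of the two-dimensional model is
$$
w=w_\ell+Gm,\qquad\text{where } m=(a_0,a)\text{ solves }\ jw_\ell+\mathcal Gm=(0,M_ha). \tag{3.5}
$$
The first row of this system is the point condition $w_3(0)=0$. Eliminating $a_0$ turns the other rows into the matching system of [2], with the matrix $|\ln h|\Psi+C^\sharp-\mathcal G^\sharp$. So (3.5) is the model of [2], up to sign conventions. Since $\mathcal G_{00}>0$ and $\Psi$ is definite, it is uniquely solvable for small $h$, and
$$
|a_0|+L|a|\le C\mathcal N .
$$
By (2.5), $S_h(\Phi^\sharp+d^\sharp C^\sharp)=\Phi^\sharp+d^\sharp M_h$. The asymptotic solution with the boundary layer is
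$$
\mathbf u=S_h\mathcal Pa+U_h\big((1-\chi_{Rh})(w-\Phi^\sharp a-d^\sharp M_ha)\big). \tag{3.6}
$$
The cut-off at the support is present in [2, Proposition 5] and removed in [2, Theorem 7]. We keep it because $w_3$ contains $a_0\Phi_3$, and $\Phi_3\notin H^3$ near the origin.

**Theorem 9.** *For all small $h$ and every load, the solution $u$ of (1.1) satisfies*
$$
[u-Kw]_\omega\le Ch\mathcal N, \tag{3.7}
$$
$$
\|\varepsilon_h(u-\mathbf u)\|_\omega\le C\big(|\Gamma|h^{1/2}+h|\ln h|\big)\mathcal N\le Ch^{1/2}\mathcal N . \tag{3.8}
$$
*For fixed sets $D\Subset\omega$ and $D'\Subset\omega\setminus\{0\}$,*
$$
\|\varepsilon_h(u-\mathbf u)\|_D\le C_Dh|\ln h|\,\mathcal N,\qquad \|\varepsilon_h(u-U_hw)\|_{D'}\le C_{D'}h\mathcal N . \tag{3.9}
$$
*In particular, the potential energies $-\frac12\ell(u)$ of the plate and $-\frac12\ell(Kw)$ of the model differ by at most $Ch\mathcal N^2$.*

**Proof.** Let $\mathcal N\le1$ and $t=Rh$.

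*Step 1. An approximate reaction.* Fix $\nu\in\mathcal M$ with $m(\nu)=\mathbf e$, and put
$$
\mu=a_0h\nu^h+\mu_a^h,\qquad \sigma=\mu-a_0\delta_t,\qquad u^*=\mathcal R_h(\ell+\mu).
$$
By (3.1) and (2.12), $m(\mu)=m$, $m(\sigma)=(0,a)$ and
$$
|\mu|_t+|\sigma|_t\le CL^{-1},\quad \|\sigma\|_*\le CL^{-1/2},\quad \|\mu\|_*\le C,\quad \|h\nu^h-\delta_t\|_*\le ChL^{1/2}. \tag{3.10}
$$
Proposition 5 and (2.13) give
$$
[u^*-Kw]_\omega\le Ch . \tag{3.11}
$$
Since $\mu$ vanishes on $V_h$, the solution $u$ is the $\mathcal E_h$-orthogonal projection of $u^*$ onto $V_h$.

*Step 2. The field $u^*$ near the support.* Put
$$
\psi=w_\ell+Hm-d^\sharp M_ha,\qquad \phi=\psi+a_0(b_t*\Phi_3)e_3 .
$$
By (3.5), $j\psi=0$ and $\|\psi\|_+\le C$. By Lemma 7 and (2.16), $\|\phi\|_+\le CL^{1/2}$ and $j\phi=O(h^2L)\mathbf e$. Since $\|U_h(\chi_te_3)\|_h\le C/h$, inequality (2.4) yields
$$
\|U_h(\chi_t\phi)\|_h\le ChL . \tag{3.12}
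$$
We claim that
$$
r^*:=T_{\chi_\rho}(u^*-S_h\mathcal Pa-U_h\phi)\quad\text{satisfies}\quad\|r^*\|_h\le ChL^{1/2}. \tag{3.13}
$$
By Lemma 7, up to a term $U_h\phi_1$ with $\|\phi_1\|_+\le Ch$, the field in parentheses is the sum of
$$
\mathcal R_h(\ell+a_0\delta_t)-U_h(w_\ell+a_0w_{\delta_t}),\qquad a_0\mathcal R_h(h\nu^h-\delta_t),
$$
$$
r=\mathcal R_h\mu_a^h-S_h\mathcal Pa-U_h\big(H(0,a)-d^\sharp M_ha\big).
$$
The first two contribute $O(hL^{1/2})$, by Proposition 5, Lemma 7 and (3.10).

The first two terms of $r$ are produced by the same force $\mu_a^h$. Hence Lemma 4 gives $|\mathcal E_h(r,v)|\le Ch|a|\,\|v\|_h$ for $v\in V$. By (2.14), (2.12) and (3.2),
$$
[r]_{B_{2\rho}\setminus B_\rho}\le ChL^{3/2}|a|\le ChL^{1/2}.
$$
Lemma 3 now proves (3.13).

The field $u^*-r^*-U_h(\chi_t\phi)$ equals $S_h\mathcal Pa$ over $B_t$, so it belongs to $V_h$. Consequently,
$$
\|u-u^*\|_h\le ChL . \tag{3.14}
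$$

*Step 3. The mean deflection at the support.* Write $u^*=\mathcal R_h\ell+\mathcal R_h\sigma+a_0\mathcal R_h\delta_t$. Estimate (2.13) for the force $\delta_t$ gives $\delta_t(\mathcal R_h\ell)=\mathbf e\cdot jw_\ell+O(h)$. The same estimate for the force $\sigma$ and the load $\delta_t$ gives, by (3.10) and Lemma 7,
$$
\delta_t(\mathcal R_h\sigma)=\sigma(\mathcal R_h\delta_t)=(0,a)\cdot\mathcal G\mathbf e+O(hL^{-1/2}\cdot L^{1/2}).
$$
Lemma 7 also evaluates $\delta_t(\mathcal R_h\delta_t)$. Adding the three terms and using the first row of (3.5), we obtain
$$
\delta_t(u^*)=\mathbf e\cdot(jw_\ell+\mathcal Gm)+O(h)=O(h). \tag{3.15}
$$

*Step 4. Duality.* Let $\tilde\ell$ be a second load of norm at most $1$, and mark the objects built from it by a tilde. Since $\tilde\mu(u)=0$ and $u-u^*$ is orthogonal to $\tilde u$, estimate (3.14) gives
$$
\tilde\ell(u-u^*)=\mathcal E_h(\tilde u^*-\tilde u,\ u-u^*)+\tilde\mu(u^*)=O(h^2L^2)+\tilde a_0\delta_t(u^*)+\tilde\sigma(u^*).
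$$
By the definition of $r^*$,
$$
\tilde\sigma(u^*)=\tilde\sigma(S_h\mathcal Pa)+\tilde\sigma(U_h(\chi_t\phi))+\tilde\sigma(r^*).
$$
The first term equals $-\tilde a_0h\,\delta_R(\mathcal Pa)=O(h)$, because $\tilde\mu(S_h\mathcal Pa)=0$. By (3.10), (3.12) and (3.13), the second is $O(L^{-1}\cdot hL)$ and the third is $O(L^{-1/2}\cdot hL^{1/2})$. Together with (3.15), this shows that $\tilde\ell(u-u^*)=O(h)$. Hence $[u-u^*]_\omega\le Ch$, and (3.11) gives (3.7).

*Step 5. Strains.* Over $B_\rho$ we have
$$
u-\mathbf u=(u-u^*)+r^*+U_h(\chi_t\phi)+a_0U_h((1-\chi_t)\beta e_3).
$$
By (3.12)–(3.14) and (2.16), the strain of this field is $O(hL)$ in $L^2(B_\rho\times I)$.

Outside $B_\rho$ we have $\mathbf u-U_hw=S_h\mathcal Pa-U_h(\Phi^\sharp+d^\sharp M_h)a$. Apply (3.2) and Lemmas 3 and 4 in an open annulus containing $\overline\omega\setminus B_\rho$. This gives
$$
[\mathbf u-U_hw]_{\omega\setminus B_\rho}+\|\varepsilon_h(\mathbf u-U_hw)\|_{\omega\setminus B_\rho}\le ChL^{1/2}. \tag{3.16}
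$$

Let $\omega'$ be $\omega$ with a small fixed closed disc about $0$ removed. The field $w$ is bounded in $H^2(\omega')^2\times H^3(\omega')$. Lemma 4 gives $|\mathcal E_h(u-U_hw,v)|\le Ch\|v\|_h$ for $v\in V(\omega')$, and (3.7) gives $[u-U_hw]_{\omega'}\le Ch$. Lemma 3 yields the second bound in (3.9). With (3.16) and the estimate over $B_\rho$, the first bound follows.

To reach the edge, apply Lemma 3 to $u-U_h^\circ w$, extended by zero. Choose $\xi=1$ on $\overline\omega\setminus B_\rho$ and $\xi=0$ near the removed disc. Estimate (2.11) uses $w$ only near $\partial\omega$, so we may take $\gamma=C(h+|\Gamma|h^{1/2})$. This proves (3.8). ∎

**Remark 10.** The weighted norm used in [2] obeys the same bound once the edge conditions are met exactly. Put $w^\circ=(1-\chi_{Rh})w$ and
$$
\mathbf u^\circ=U_h^\circ w^\circ+T_{\chi_\rho}(\mathbf u-U_hw^\circ)\in V_h .
$$
By (2.11), (3.16) and (3.8), $\|u-\mathbf u^\circ\|_h\le Ch^{1/2}\mathcal N$. For open $\theta$, the weighted Korn inequality of [1, §2.2] bounds the weighted norm of every $v\in V_h$ by $C\|v\|_h$.

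## 4. The precision and the range of the model

### 4.1. The estimates are optimal

**Theorem 11.** *The following lower bounds hold for small $h$, with some $c>0$.*

*(i) If $\Gamma\ne0$, there is a fixed smooth transverse load for which*
$$
\|\varepsilon_h(u-\mathbf u)\|_\omega\ge ch^{1/2},\qquad \ell(Kw)-\ell(u)\ge ch,\qquad \|u-Kw\|_\omega\ge ch .
$$
*For this load $w$ vanishes near the origin. It therefore solves the model equation for every self-adjoint extension of $\mathcal L$ from the smooth clamped fields that vanish near the origin.*

*(ii) For every material and every fixed load with $(w_\ell)_3(0)\ne0$,*
$$
\|\varepsilon_h(u-\mathbf u)\|_{B_{3Rh}}\ge ch|\ln h| .
$$

**Proof.** (i) Choose $w_3\in C^\infty(\overline\omega)$ that vanishes near $0$ and equals $\frac12\operatorname{dist}(y,\partial\omega)^2$ near $\partial\omega$. Take $F=ge_3$ with $g=\mathcal L_3w_3$, and $F^\nabla=0$. Then $m=0$, $w=w_3e_3$ and $\mathbf u=U_hw$.

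The outward normals $n$ fill the unit circle, and the matrices $n\otimes n$ span all symmetric matrices. So $\Gamma(n\otimes n)\ne0$ at some $y_0\in\partial\omega$. For this $n$, define a function $E_0$ of $(\eta,\zeta)\in B_1\times I$ as $-\zeta\,\widehat{n\otimes n}$ where $\eta\cdot n<0$, and as zero elsewhere.

Suppose that $E_0=\varepsilon_1(v)$ with $v\in H^1$. Then $v$ is rigid on one half of the cylinder. On the other half it differs from $U_1(\frac12(\eta\cdot n)^2e_3)$ by a rigid motion. Equality of the traces would make $\zeta^2\Gamma(n\otimes n)$ affine in $\zeta$, which is false. The space $\varepsilon_1(H^1)$ is closed in $L^2$ by Korn's inequality, so $E_0$ lies at a distance $2c_0>0$ from it.

Let $y$ lie on a short fixed arc of $\partial\omega$ about $y_0$. For small $h$, the function $(1_\omega\widehat{E(w)})(y+h\eta,\zeta)$ is within $c_0$ of $E_0$ in $L^2$, whereas $\varepsilon_h(u)(y+h\eta,\zeta)$ belongs to $\varepsilon_1(H^1)$. Summing over at least $c/h$ disjoint discs $B_h(y)$, we find
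$$
\|\varepsilon_h(u)-\widehat{E(w)}\|_\omega^2\ge ch . \tag{4.1}
$$
By (2.2), this gives the first inequality.

Next put
$$
M=A^0\nabla^2w_3,\qquad s=\tfrac12(\zeta^2-\tfrac14)\operatorname{div}M,\qquad \tau=-\int_{-1/2}^\zeta(g+\operatorname{div}s).
$$
Both $s$ and $\tau$ vanish at $\zeta=\pm1/2$, because $g=\frac1{12}\operatorname{div}\operatorname{div}M$. Let $\Sigma$ be the symmetric tensor with entries $\Sigma_{\alpha\beta}=-\zeta M_{\alpha\beta}$, $\Sigma_{\alpha3}=hs_\alpha$ and $\Sigma_{33}=h^2\tau$. Integration by parts gives $\int\Sigma:\varepsilon_h(v)=\ell(v)$ for $v\in V$. Therefore
$$
\|A^{1/2}(\varepsilon_h(u)-A^{-1}\Sigma)\|_\omega^2=\int A^{-1}\Sigma:\Sigma-\ell(u)=\ell(Kw)-\ell(u)+O(h^2).
$$
The term of order $h$ vanishes because its integrand is odd in $\zeta$. Since $A^{-1}\Sigma=\widehat{E(w)}+O(h)$, the second inequality follows from (4.1). The third follows from the second by the Cauchy–Schwarz inequality.

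(ii) By (3.5), $a_0\to-(w_\ell)_3(0)/\mathcal G_{00}\ne0$. Consider $Y=U_1((1-\chi_R)Qe_3)$ on $(B_{3R}\setminus\overline{B_R})\times I$. It vanishes on an open subset but not identically. Solutions of the homogeneous elasticity system are analytic, so there is a smooth $v$, compactly supported in this set, with $\mathcal E_1(Y,v)\neq0$.

We have $\mathcal E_h(S_h\mathcal Pa,S_hv)=0$ and $\mathcal E_h(u,S_hv)=\ell(S_hv)=O(h)$. The field multiplied by the cut-off in (3.6) is $\psi+a_0\Phi_3e_3$. By (2.3) and (2.4), $\psi$ contributes $O(hL^{1/2})$. Using (2.5) for $\Phi_3$, we obtain
$$
\mathcal E_h(u-\mathbf u,S_hv)=a_0hL\,\mathcal E_1(Y,v)+O(hL^{1/2}).
$$
Since $\|S_hv\|_h$ does not depend on $h$, the assertion follows. ∎

### 4.2. Eigenvalues

Let $\lambda_1^h\le\lambda_2^h\le\dots$ be the eigenvalues of the supported three-dimensional plate of unit density. Let $\mathcal T_h$ be the operator $g\mapsto w_3$ in $L^2(\omega)$ given by the model (3.5) with $F=ge_3$ and $F^\nabla=0$. It is compact and self-adjoint, and it differs from the inverse of the clamped operator $\mathcal L_3$ by an operator of rank at most five. Denote by $\Lambda_1(\ln h)\le\Lambda_2(\ln h)\le\dots$ the reciprocals of its positive eigenvalues.

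**Corollary 12.** *With a constant independent of $k$,*
$$
\Big|\frac{h^2}{\lambda_k^h}-\frac1{\Lambda_k(\ln h)}\Big|\le Ch .
$$
*In particular, $\lambda_k^h=h^2\Lambda_k(\ln h)+O(h^3)$ for each fixed $k$.*

**Proof.** Let $\mathcal S_h$ be the operator $F\mapsto u$ in $L^2(\omega\times I)^3$. It is uniformly bounded by Lemma 2. With $J_h=\operatorname{diag}(h,h,1)$, the numbers $h^2/\lambda_k^h$ are the eigenvalues of $J_h\mathcal S_hJ_h$. This operator is within $Ch$ of $J_0\mathcal S_hJ_0$. By (3.7), the latter is within $Ch$ of $\mathcal T_h$, extended by zero. The min–max principle gives the estimate. It also bounds $\Lambda_k$ by the $(k+5)$-th eigenvalue of the clamped operator $\mathcal L_3$, which gives the last assertion. ∎

### 4.3. Supports of arbitrary shape and size

Let $h\le t\le t_0$, where $t_0$ is small, and let $\Theta$ be any compact subset of $B_t\times\overline I$. It may be much smaller or much wider than the thickness. Let $V_\Theta$ be the closure in $V$ of the fields that vanish near $\Theta$, and let $u$ now solve (1.1) with $V_\Theta$ in place of $V_h$.

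Let $P$ be the $\mathcal E_h$-orthogonal projector onto $V_\Theta^\perp$. The field $Pv$ depends only on the values of $v$ over $B_t$. Put $p_c=PK(\chi_\rho dc)$, and define the symmetric $5\times5$ capacity matrix $\mathsf T$ by
$$
c\cdot\mathsf Tc=\|p_c\|_h^2 .
$$
This is the least value of $\|v\|_h^2$ among the fields $v\in V$ that move $\Theta$ by $Kdc$.

**Theorem 13.** *With a constant depending only on $A$ and $\omega$,*
$$
[u-K(w_\ell-G\,\mathsf T\,jw_\ell)]_\omega\le Ct\,\mathcal N .
$$
*The matrix $\mathsf T$ can be computed in any fixed smooth reference domain $\omega^1\ni0$, for instance a disc. Uniformly in $h$ and $\Theta$,*
$$
\mathsf T=\big(1+\mathsf T^1(\mathcal G-\mathcal G^1)\big)^{-1}\mathsf T^1+O(t).
$$

**Proof.** Let $\mathcal N\le1$, $c=jw_\ell$ and $v=U_h(\chi_t(w_\ell-dc))$. By Proposition 5 and (2.4),
$$
\|P\mathcal R_h\ell-p_c-Pv\|_h\le Ch,\qquad \|v\|_h\le CtL_t^{1/2},\qquad \|p_c\|_h\le C. \tag{4.2}
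$$
Also $\ell(u)=\ell(\mathcal R_h\ell)-\|P\mathcal R_h\ell\|_h^2$. In view of (2.6), Proposition 5 and polarization, it suffices to prove that $\mathcal E_h(p_c,v)=O(t)$.

Let $\xi$ be the mean of the functions $\chi_{2^kt}$ with $t\le2^kt\le\rho$. The strains of the fields $K(\chi_{2^kt}d^\sharp a)$ have disjoint supports and equal norms. Hence
$$
\|p_{(0,a)}\|_h\le\|K(\xi d^\sharp a)\|_h\le CL_t^{-1/2}|a| . \tag{4.3}
$$
It remains to show that $\mathcal E_h(p_{\mathbf e},v)=O(t)$. Let $\varphi$ be the element of least norm in $K(\chi_te_3)+(V_\Theta\cap V(B_{2t}))$. We distinguish two cases.

*Case 1: $\|\varphi\|_h\ge L_t$.* The functional $\nu=\|\varphi\|_h^{-2}\mathcal E_h(\varphi,T_{\chi_t}\cdot)$ vanishes on $V_\Theta$. It is a force of size $t$ with $m_0(\nu)=1$ and $|\nu|_t=\|\varphi\|_h^{-1}$. By (2.12),
$$
\|(1-P)\mathcal R_h\delta_t\|_h\le\|\delta_t-\nu\|_*\le CL_t^{-1/2}.
$$
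Apply (4.2) to the normalized load $\delta_t$, and use Lemma 7 and (4.3). This gives $\|\mathcal R_h\delta_t-\mathcal G_{00}p_{\mathbf e}\|_h\le CL_t^{-1/2}$. Therefore
$$
\mathcal G_{00}|\mathcal E_h(p_{\mathbf e},v)|\le\big(|\delta_t|_t+CL_t^{-1/2}\big)\|v\|_h\le Ct .
$$

*Case 2: $\|\varphi\|_h<L_t$.* Let $q$ be the polynomial field with $jq=0$ for which $\partial q$ is the mean of $\partial w_\ell$ over $B_{2t}$. By (2.3), (2.4) and Poincaré's inequality,
$$
|\partial q|\le CL_t^{1/2},\qquad \|v-U_h(\chi_tq)\|_h\le Ct .
$$
Put $W=U_hq-q_3e_3$ and $\varphi^q=q_3\varphi+\varphi_3W$. Thus $\varphi^q$ is $\varphi$ multiplied by a smooth matrix that sends $e_3$ to $U_hq$. Such multiplication preserves $V_\Theta$, so $P\varphi^q=PU_h(\chi_tq)$.

We have $\partial_\zeta W'+\nabla q_3=O(h|\partial q|)$, and $h^{-2}W_3$ is a polynomial in $\zeta$ with coefficients $O(|\partial q|)$. The product rule therefore gives
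$$
|\varepsilon_h(\varphi^q)|\le C|\partial q|\big(t^2|\varepsilon_h(\varphi)|+t|\varphi'|+t|\nabla\varphi_3|+|\varphi_3|\big).
$$
By Lemma 2, dilated from $B_2$ to $B_{2t}$,
$$
\|\varphi^q\|_h\le Ct^2|\partial q|\,\|\varphi\|_h\le Ct^2L_t^{3/2}.
$$
Hence $\|Pv\|_h\le Ct$. This completes the proof of the error estimate.

For the second assertion, choose $\rho$ to suit both domains and put $\Delta=\mathcal G-\mathcal G^1$. Let $\mu$ range over the forces of size $t$ that vanish on $V_\Theta$. This class is the same for both domains, and
$$
c\cdot\mathsf Tc=\max_\mu\big(2m(\mu)\cdot c-\|\mu\|_*^2\big).
$$
Apply $\mu$ to the field in (2.15), and use the first inequality in (2.4) for the smooth field $(H-H^1)m$. This gives
$$
\mu(\mathcal R_h^1\mu)+m\cdot\Delta m=(1+O(t))\|\mu\|_*^2 .
$$
Replacing $\|\mu\|_*^2$ by the left side therefore changes the maximum by $O(t)|c|^2$. The new problem is strictly concave. Its critical points correspond to the solutions of $m=\mathsf T^1(c-\Delta m)$, so this equation is uniquely solvable. The maximum equals $m\cdot c$, which is the asserted formula. ∎

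### 4.4. Concluding remarks

For the loads of §1.2, Theorems 9 and 11 determine the worst-case energy error of (3.6) for every material. It is of order $h^{1/2}$ if $\Gamma\neq0$ and of order $h|\ln h|$ if $\Gamma=0$. If $\Gamma\ne0$, the error of the model is exactly of order $h$. The obstruction lies at the edge, so no refinement of the point conditions can remove it.

We do not claim optimality of (3.7) when $\Gamma=0$, of the bound for an individual eigenvalue, or of Theorem 13 when $t\gg h$. Plates with a free lateral side are not covered.
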